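\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\mathbf{x}}

\begin{document}
\title{Critical trajectories of the entropy curvature in mean-field $\phi^4$ models:
three drift laws and a universal overshoot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microcanonical inflection-point analysis (MIPA) locates a continuous transition of a finite system at a negative maximum of the entropy curvature $\gamma_N(\e)$. Simulations of the mean-field $\phi^4$ model suggest that this maximum is unique, that it approaches the critical energy as $N^{-1/2}$, and that its height tends to the infinite-size curve. For large $N$ and in a fixed neighborhood of the transition, we prove the first two statements and disprove the third. The peak overshoots the infinite-size curve by a universal fraction, $10.5\%$, of the jump in curvature. The $N^{-1/2}$ law is itself special to a scalar order parameter. In the $n$-component $\phi^4$ model, at every coupling, the drift is of order $(\ln N/N)^{1/2}$ for $n=2$ and $N^{-1/3}$ for $n\ge3$, and we determine all amplitudes exactly. The proof covers a general class of mean-field Hamiltonians. This class contains a continuous transition with no curvature peak, and another that MIPA classifies as first order at every large size.
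\end{abstract}

\maketitle

\section{Introduction}

A finite system has no thermodynamic singularity, so its transition energy must be read from a smooth curve. In the microcanonical ensemble the natural curves are the derivatives of the specific entropy,
\begin{equation}
\beta_N(\e)=\partial_\e s_N(\e),\qquad \gamma_N(\e)=\partial_\e^2 s_N(\e).
\end{equation}
Microcanonical inflection-point analysis (MIPA) assigns a second-order transition to a negative local maximum of $\gamma_N$, while a region of positive curvature signals a first-order one~\cite{Schnabel,Qi}. The position $\e_\star(N)$ of the maximum defines a critical trajectory. We write $M(N)=\gamma_N(\e_\star(N))$ for its height.

Di Cairano and Franzosi tested this prescription by simulating the mean-field $\phi^4$ model~\cite{DF}. The limiting curvature of that model jumps at the critical energy $\e_c$, from $\gamma_-$ on the ordered side down to $\gamma_+=\gamma_--\Delta$. They found one marker per size and a drift toward $\e_c$ compatible with $N^{-1/2}$. They also interpreted the peaks as converging to the infinite-size curve, that is, $M(N)\to\gamma_-$.

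Here we determine the trajectory analytically, for an order parameter with any number $n$ of components. For the $\phi^4$ model at any coupling we prove that the marker exists, is unique near $\e_c$, and obeys
\begin{equation}\label{eq:summary}
\e_c-\e_\star(N)\sim
\begin{cases}
t_*\,(\Delta N)^{-1/2}, & n=1,\\
[\ln N/(\Delta N)]^{1/2}, & n=2,\\
[(n-2)/(\gamma_-'N)]^{1/3}, & n\ge3.
\end{cases}
\end{equation}
The number $t_*\simeq2.764$ is universal, and $\gamma_-'$ is the slope of the limiting curvature just below $\e_c$. For $n=1$ the height converges to approximately $\gamma_-+0.105\,\Delta$. In the model of Ref.~\cite{DF} this is $-5.35$, whereas $\gamma_-\simeq-6.83$.

\section{State of the art: inflection-point markers and mean-field finite-size scaling}

\subsection{Entropy derivatives as transition signals}

The analysis of finite systems through the shape of their entropy was developed by Gross~\cite{Gross}. Bachmann and collaborators turned it into a classification scheme~\cite{Schnabel,Qi}, whose third-order signals have recently been given a canonical counterpart~\cite{Wang}.

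Besides Ref.~\cite{DF}, the closest work is Di Cairano's study of the Berlin--Kac model~\cite{DC}. It evaluates a closed-form density of states numerically and argues from a quartic Landau integral that the marker drifts as $N^{-1/2}$. It also reports $M(N)\to\gamma_-$. The Landau argument identifies the width of the critical window, but it presupposes that the maximum lies inside that window.

\subsection{The mean-field critical window}

The $N^{-1/2}$ window and its quartic weight are classical in the canonical ensemble. They appear in the limit theorems of Ellis and Newman~\cite{EN}, in the scaling theory of Botet, Jullien and Pfeuty~\cite{BJP}, and in the zero-mode theory of Br\'ezin and Zinn-Justin~\cite{BZ}. The function $\Phi_\nu$ used below is their zero-mode integral. Microcanonical scaling forms were studied by Bruce and Wilding~\cite{BW}. Behringer and Pleimling~\cite{BP} used scaling arguments and simulations to show that some two-dimensional continuous transitions have a convex entropy dip.

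\subsection{Contribution of this work}

A scaling limit does not suffice to obtain Eq.~\eqref{eq:summary}. For $n\ge2$ the marker leaves the critical window, and for $n=1$ uniqueness requires excluding maxima outside it. We therefore control four derivatives of $s_N$ uniformly on an interval that does not shrink with $N$. The tools are exponential tilting with Fourier inversion~\cite{Daniels} and Bleistein's integration by parts~\cite{Bleistein}. We study the scaling function through a Riccati equation, as Segura did for ratios of parabolic cylinder functions~\cite{Segura}. The monotonicity in Lemma~\ref{lem:V}(i),(ii) is essentially known~\cite{Sampford,Segura}, and we include a short proof.

\section{Mean-field $O(n)$ Hamiltonians as a benchmark class}

\subsection{Models}

Let $\phi_i\in\mathbb R^n$ and $p_i\in\mathbb R^d$ with $d\ge1$, and set
\begin{equation}
H=\sum_{i=1}^N\Big[\frac{|p_i|^2}{2}+v(\phi_i)\Big]-\frac{KN}{2}|m|^2,
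\qquad m=\frac1N\sum_i\phi_i,\qquad K>0 .
\end{equation}
The entropy is $s_N=N^{-1}\ln\Omega_N$, where
$\Omega_N(\e)=\int\delta(H-N\e)\prod_i dp_i\,\rho(d\phi_i)$.
The measure $\rho$ and the potential $v$ are $O(n)$ invariant. We assume that $v$ is bounded below and that $\int e^{-\beta v+a|\phi|^2}d\rho<\infty$ for all $\beta,a>0$. Throughout, $\nu=n/2$.

The \emph{$\phi^4$ model} has $d=n$, Lebesgue measure $\rho$, and
\begin{equation}
v(\phi)=\tfrac14|\phi|^4-\tfrac14|\phi|^2,\qquad K=J/2 .
\end{equation}
The case $n=J=1$ is that of Refs.~\cite{DF,CRT}.

\subsection{Thermodynamic-limit behavior}

Define the one-site partition function and the canonical variational function by
\begin{equation}
Z(\beta,h)=\Big(\frac{2\pi}{\beta}\Big)^{d/2}\!\int e^{-\beta v+h\cdot\phi}d\rho,\qquad
G(\beta,y)=\ln Z-\frac{y}{K\beta},\qquad y=\frac{|h|^2}{2}.
\end{equation}
Angular averaging gives $Z(\beta,h)=Z(\beta,0)\sum_k\mu_ky^k/k!$. Here $\mu_k=\langle X^k\rangle\,\Gamma(\nu)/\Gamma(\nu+k)$, $X=|\phi|^2/2$, and the average is at $h=0$. Hence
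\begin{gather}
G=\psi_+(\beta)+Ay-\tfrac12By^2+\tfrac16Dy^3+O(y^4),\\
A=\mu_1-\frac1{K\beta},\qquad B=\mu_1^2-\mu_2,\qquad D=\mu_3-3\mu_1\mu_2+2\mu_1^3 .\nonumber
\end{gather}
We make three assumptions at some $\beta_c>0$.
\begin{itemize}
\item[(H1)] For some $a>0$, $Z(\beta+i\xi_0,h+i\xi')=O(|\xi|^{-a})$ as $\xi=(\xi_0,\xi')\to\infty$, uniformly for real $(\beta,h)$ near $(\beta_c,0)$.
\item[(H2)] $A(\beta_c)=0$, $A'(\beta_c)>0$ and $B(\beta_c)>0$.
\item[(H3)] $G(\beta_c,y)<G(\beta_c,0)$ for all $y>0$.
\end{itemize}
The first is a smoothness condition, and the other two describe an ordinary continuous transition. Given (H2), condition (H3) holds whenever $\mu_k\le\mu_1^k$ for all $k$. We verify all three for the $\phi^4$ model in Sec.~\ref{sec:phi4}.

The ordered branch $\psi_-(\beta)$ is the stationary value of $G$ near $y=0$. The difference $F=\psi_--\psi_+$ equals $A^2/(2B)+DA^3/(6B^3)+O(A^4)$. At $\beta_c$ we therefore have $F=F'=0$ and
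\begin{equation}\label{eq:F}
F''=\frac{A'^2}{B},\qquad F'''=F''\Big[\frac{3A''}{A'}-\frac{3B'}{B}+\frac{DA'}{B^2}\Big].
\end{equation}
Let $s_\pm(\e)=\beta\e+\psi_\pm(\beta)$, with $\e=-\psi_\pm'(\beta)$. Both functions are analytic near $\e_c=-\psi_+'(\beta_c)$. The constants that enter our results are
\begin{equation}\label{eq:const}
\gamma_\pm=s_\pm''(\e_c)=-\frac{\beta_c^2}{C_\pm},\qquad
\Delta=\gamma_--\gamma_+>0,\qquad
\gamma_-'=s_-'''(\e_c)=-\frac{\psi_-'''(\beta_c)}{\psi_-''(\beta_c)^3},
\end{equation}
where $C_\pm=\beta_c^2\psi_\pm''(\beta_c)$ are the specific heats on the two sides of the transition.

\section{From the canonical solution to the finite-$N$ density of states}

Introduce
\begin{equation}
\Phi_\nu(t)=\int_0^\infty z^{\nu-1}e^{tz-z^2/2}\,dz,\qquad
\kappa_\nu=(\ln\Phi_\nu)',\qquad V_\nu=(\ln\Phi_\nu)'' .
\end{equation}
Thus $\kappa_\nu>0$ and $V_\nu>0$ are the mean and variance of $z$ under this weight. We drop the index when it equals $n/2$.

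\begin{proposition}\label{prop}
Assume (H1)--(H3). There are a closed interval $I$ centered at $\e_c$ and an analytic function $\tau$ on $I$, with $\tau^2/2=s_--s_+$ and $\tau'(\e_c)=-\sqrt\Delta$, such that for large $N$
\begin{equation}\label{eq:rep}
\Omega_N(\e)=N^{(\nu-1)/2}e^{Ns_+(\e)}\,\Phi_\nu(t)\,
\big[a_0(\e)+a_1(\e)N^{-1/2}\kappa(t)\big],\qquad t=\sqrt N\,\tau(\e).
\end{equation}
The functions $a_0,a_1$ depend on $N$ but are bounded in $C^4(I)$ uniformly in $N$. The bracket lies between two positive constants.
\end{proposition}

\begin{proof}
Call a function \emph{negligible} if its $C^4(I)$ norm is $O(e^{-cN})$ for some $c>0$. We compute $e^{-Ns_+}\Omega_N$ up to negligible terms. The interval $I$ is chosen last.

\emph{Step 1: normal form.}
Write $H/N=u-Kq$, where $u$ is the mean one-body energy and $q=|m|^2/2$. Put $\x=(u,m)$, $\theta=(-\beta,h)$ and $\Lambda=\ln Z$. The Hessian of $\Lambda$ in $\theta$ is a covariance matrix, and (H1) makes it nondegenerate. So $\x=\nabla_\theta\Lambda$ has an analytic inverse $\theta(\x)$ near $(\e_c,0)$. By symmetry, $\sigma=\Lambda-\theta\cdot\x$ is an analytic function of $(u,q)$.

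Let $S(\e,q)=\sigma(\e+Kq,q)$, so that $S(\e,0)=s_+(\e)$. In the variables $(\beta,y)$,
\[
u=-\Lambda_\beta,\qquad q=y\Lambda_y^2,\qquad S_\e=\beta,\qquad
S_q=K\beta-\frac1{\Lambda_y}=\frac{K\beta}{\Lambda_y}G_y .
\]
At the critical point these relations give
\[
dq=\mu_1^2\,dy,\qquad d\e=-\psi_+''\,d\beta-A'\,dy,\qquad dS_q=\mu_1^{-2}(A'\,d\beta-B\,dy).
\]
Consequently
\[
S_{q\e}=-\frac{A'}{\mu_1^2\psi_+''}<0,\qquad
S_{qq}=-\frac{B+A'^2/\psi_+''}{\mu_1^4}<0,\qquad
\frac{S_{q\e}^2}{|S_{qq}|}=\Delta .
\]
The equation $S_q=0$ thus has an analytic solution $\bar q(\e)$, which is positive for $\e<\e_c$. Along it $G_y=0$ and $\e=-G_\beta=-\psi_-'(\beta)$. Since $S_\e=\beta$, we get $S(\e,\bar q)=s_-(\e)$.

Write $S=s_--\zeta^2/2$ with $\zeta(\e,q)$ analytic and $\zeta_q>0$. Set $\tau=-\zeta(\e,0)$ and $w=\zeta+\tau$. Then $\tau$ has the stated properties, $w$ vanishes at $q=0$, and
\begin{equation}\label{eq:morse}
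S=s_+(\e)+\tau(\e)w-w^2/2 .
\end{equation}

\emph{Step 2: large magnetizations.}
Fix a small $m_0>0$. Let $U$ be the potential energy and $k=dN/2$. Integration over the momenta gives $(2\pi)^k(N\e-U)_+^{k-1}/\Gamma(k)$. Since $z^b/\Gamma(b+1)\le e^z$ for $b,z\ge0$, its $j$th derivative in $\e$ is at most
\[
N^j\beta_c^{j+1}(2\pi/\beta_c)^ke^{\beta_c(N\e-U)} .
\]
Now use
\[
e^{NK\beta_c|m|^2/2}=\Big(\frac{N}{2\pi K\beta_c}\Big)^{\nu}\int e^{N[h\cdot m-|h|^2/(2K\beta_c)]}dh .
\]
If $|m|>m_0$, at least half of this integral comes from $|h|>K\beta_cm_0$. The contribution of $|m|>m_0$ to $\partial_\e^j\Omega_N$ is therefore bounded by a constant times
\[
N^{j+\nu}e^{N\beta_c\e}\int_{|h|>K\beta_cm_0}e^{NG(\beta_c,|h|^2/2)}dh .
\]
Our integrability assumption gives $G\le\text{const}-c|h|^2$. With (H3), the last integral is $O(e^{N[\psi_+(\beta_c)-c']})$ for some $c'>0$. After division by $e^{Ns_+}$, this contribution is negligible if $I$ is short.

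\emph{Step 3: small magnetizations.}
Tilting by $\theta(\x)$ and inverting the Fourier transform gives the phase-space density of $\x$:
\[
\omega_N(\x)=\Big(\frac N{2\pi}\Big)^{n+1}e^{N\sigma(\x)}\int\chi^N d\xi,\qquad
\chi=e^{-i\xi\cdot\x}\,\frac{Z(\theta(\x)+i\xi)}{Z(\theta(\x))}.
\]
For real $\x$ we have $|\chi|<1$ at every $\xi\ne0$. Otherwise $|\chi|$ would equal $1$ at all integer multiples of that $\xi$, contrary to (H1). Also $\partial_\x^j\chi=O((1+|\xi|)^j)$. For any fixed $r>0$, (H1) then shows that the integral over $|\xi|>r$ is exponentially small together with four derivatives. As $S\le s_-$, it contributes a negligible term when $I$ is short.

Take $r$ small. For $|\xi|\le r$ and $\x$ in a small complex neighborhood of $(\e_c,0)$, we have $\ln\chi=-\frac12\xi\cdot\Lambda''\xi+O(|\xi|^3)$ and $|\chi|\le e^{-c|\xi|^2}$. So $N^{(n+1)/2}\int_{|\xi|\le r}\chi^Nd\xi$ is analytic and uniformly bounded there. For real $\x$ it converges uniformly to a positive limit. By symmetry it is analytic in $(u,q)$.

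We integrate $N^{-1}\omega_N(\e+Kq,m)$ over $|m|\le m_0$, using $dm\propto q^{\nu-1}dq$ and Eq.~\eqref{eq:morse}. Up to negligible terms,
\begin{equation}\label{eq:J}
e^{-Ns_+}\Omega_N=N^{\nu-1/2}\mathcal J[g_N],\qquad
\mathcal J[g]=\int_0^{w_0(\e)}w^{\nu-1}e^{N(\tau w-w^2/2)}g(\e,w)\,dw .
\end{equation}
The functions $g_N$ are analytic and uniformly bounded in a fixed polydisc containing the integration range. On that range they are bounded below by a positive constant. We shorten $I$ so that $|\tau|\le w_0/4$.

\emph{Step 4: Bleistein's reduction.}
Interpolation at $w=0$ and $w=\tau$ gives $g=g^0(\e)+g^1(\e)w+w(w-\tau)\hat g$. By Cauchy's formula, all three coefficients are analytic and bounded in a slightly smaller polydisc. Integration by parts yields
\[
\mathcal J[w(w-\tau)\hat g]=N^{-1}\mathcal J[\nu\hat g+w\,\partial_w\hat g]
\]
up to a negligible boundary term. Four iterations give, again up to negligible terms,
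\[
\mathcal J[g_N]=a_0\mathcal J[1]+a_1\mathcal J[w]+N^{-4}\mathcal J[\tilde g_N],
\]
with $a_0,a_1,\tilde g_N$ analytic and uniformly bounded.

The $j$th derivative of $\mathcal J[\tilde g_N]/\mathcal J[1]$ is $O(N^j)$, so the last term can be absorbed into $a_0$ with a bounded $C^4$ norm. Negligible terms can be absorbed as well, because $\mathcal J[1]\ge cN^{-\nu}$. Extending the integrals to infinity replaces $\mathcal J[1]$ by $N^{-\nu/2}\Phi_\nu(t)$ and $\mathcal J[w]$ by $N^{-(\nu+1)/2}\Phi_\nu'(t)$, at negligible cost. This proves Eq.~\eqref{eq:rep}. Its bracket differs negligibly from $\mathcal J[g_N]/\mathcal J[1]$, which is an average of $g_N$.
\end{proof}

\section{Morphology of the entropy curvature at finite $N$}

\subsection{Shape of the scaling function}

Watson's lemma and Laplace's method give, as $|t|\to\infty$,
\begin{equation}\label{eq:asym}
\ell(t):=\ln\Phi_\nu(t)-\tfrac12t^2\,\mathbf 1_{t>0}=\text{const}+\lambda\ln|t|+O(t^{-2}),
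\qquad
\lambda=\begin{cases}-\nu,&t<0,\\ \nu-1,&t>0.\end{cases}
\end{equation}
These expansions may be differentiated repeatedly, because each $\Phi_\nu^{(j)}=\Phi_{\nu+j}$ has a complete expansion of the same kind. In particular $V(-\infty)=0$, and $V=1-(\nu-1)t^{-2}+O(t^{-4})$ as $t\to+\infty$. The three regimes in Eq.~\eqref{eq:summary} correspond to $\nu-1$ being negative, zero or positive.

Integration by parts gives $\Phi_\nu''=t\Phi_\nu'+\nu\Phi_\nu$. Therefore
\begin{gather}
V=\nu-\kappa(\kappa-t),\qquad V'=\kappa-(2\kappa-t)V,\label{eq:ric}\\
V''+(2\kappa-t)V'=2V(1-V),\label{eq:ode}\\
\kappa_{\nu+1}=t+\nu/\kappa_\nu,\qquad V_{\nu+1}=1-\nu V_\nu/\kappa_\nu^2 .\label{eq:shift}
\end{gather}

\begin{lemma}\label{lem:V}
(i) If $\nu\ge1$, then $V_\nu<1$ and $V_\nu'>0$ on $\mathbb R$.
(ii) For every $\nu>0$, $V_\nu/\kappa_\nu^2$ decreases and $\kappa_\nu V_\nu'<2V_\nu^2$.
(iii) $V_{1/2}$ has exactly one stationary point $t_*$. It is a nondegenerate maximum, and $V_*=V_{1/2}(t_*)$ satisfies $13/12<V_*<9/8$.
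\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:ode}, a stationary point is a nondegenerate minimum if $V<1$ and a nondegenerate maximum if $V>1$. No stationary point has $V=1$, since uniqueness for Eq.~\eqref{eq:ode} would force $V\equiv1$.

Let $t_1\le\infty$ be the first point at which $V=1$. Since $V>0=V(-\infty)$, a minimum in $(-\infty,t_1)$ would be preceded by a maximum with $V<1$. Hence $V'>0$ on this interval.

Wherever $V=1$, Eq.~\eqref{eq:ric} gives $V'=(1-\nu)/\kappa$. For $\nu\ge1$ this forces $t_1=\infty$, which proves (i). Part (ii) follows from (i) at index $\nu+1$ and Eq.~\eqref{eq:shift}.

For $\nu=1/2$ every crossing of the level $1$ is upward, and $V>1$ for large $t$. So $V>1$ on $(t_1,\infty)$, where all stationary points are nondegenerate maxima. Since $V(\infty)=1$, there is exactly one.

To bound $V_*$, write $\Phi_{1/2}(t)/\Phi_{1/2}(0)=\sum_jc_jt^j$, where
\begin{equation}\label{eq:series}
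c_0=1,\qquad c_1=\frac{\sqrt2\,\Gamma(3/4)}{\Gamma(1/4)}\simeq0.4779888,\qquad
c_{j+2}=\frac{(j+1/2)\,c_j}{(j+1)(j+2)} .
\end{equation}
At $t=12/5$ one finds $\sum c_jt^j=14.6921\ldots$ and $\sum jc_jt^j=74.9111\ldots$; the terms with $j>31$ contribute less than $10^{-4}$. Thus $2.1244<\kappa<2.1245$, and Eq.~\eqref{eq:ric} gives $1.085<V<1.086$ and $0<V'<0.118$ at this point. On $[12/5,t_*]$ we have $2\kappa-t>0$, so Eq.~\eqref{eq:ode} gives $V''<-0.184$. Hence
\[
\frac{13}{12}<1.085<V_*<1.086+\frac{0.118^2}{0.368}<\frac98 .\qedhere
\]
\end{proof}

Taylor expansion about $t=12/5$, with coefficients generated by Eq.~\eqref{eq:ode}, gives the values
\begin{equation}
t_*\simeq2.764,\qquad V_*\simeq1.1049 .
\end{equation}
The proofs below use only the bounds in the lemma.

\subsection{Uniform profile of the curvature}

By Eqs.~\eqref{eq:rep} and \eqref{eq:asym}, the limit $s_\infty$ of $s_N$ on $I$ equals $s_-$ below $\e_c$ and $s_+$ above it. Let $\gamma_\infty=s_\infty''$.

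\begin{theorem}\label{thm:profile}
Assume (H1)--(H3), and let $t=\sqrt N\tau(\e)$. Uniformly for $\e\in I\setminus\{\e_c\}$,
\begin{align}
\gamma_N&=\gamma_\infty+\Delta\,[V(t)-\mathbf 1_{t>0}]+O\big(N^{-1/2}(1+|t|)^{-1}\big),\label{eq:g0}\\
\gamma_N'&=\gamma_\infty'-\Delta^{3/2}N^{1/2}\,V'(t)+O\big((1+|t|)^{-2}\big),\label{eq:g1}\\
\gamma_N''&=\gamma_\infty''+\Delta^2N\,V''(t)+O\big(N^{1/2}(1+|t|)^{-3}\big).\label{eq:g2}
\end{align}
\end{theorem}

\begin{proof}
On either side of $\e_c$, Eq.~\eqref{eq:rep} reads
\[
N(s_N-s_\infty)=\tfrac12(\nu-1)\ln N+\ell(t)+\ln\big[a_0+a_1\tau\mathbf 1_{t>0}+a_1N^{-1/2}\ell'(t)\big].
\]
Put $\varrho=(1+|t|)/\sqrt N$. This quantity is bounded on $I$ and satisfies $N\varrho^2\ge1$. Equation~\eqref{eq:asym} gives $N^{j/2}\ell^{(j)}(t)=O(\varrho^{-j})$ for $j\ge1$, and $\tau'=-\sqrt\Delta+O(\varrho)$. By the chain rule, for $1\le j\le4$,
\begin{gather*}
\partial_\e^j\ell(t)=(-\sqrt{\Delta N})^j\ell^{(j)}(t)+O(\varrho^{1-j}),\\
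\partial_\e^j[N^{-1/2}\ell'(t)]=O(N^{-1}\varrho^{-j-1})=O(\varrho^{1-j}).
\end{gather*}
The argument of the logarithm is bounded below, so the $j$th derivative of the logarithm is also $O(\varrho^{1-j})$. Divide by $N$ and take $j=2,3,4$.
\end{proof}

\section{Critical trajectories and their approach to the critical energy}

\subsection{The three drift laws}

\begin{theorem}\label{thm:main}
Assume (H1)--(H3). If $I$ is short enough, the following holds for all large $N$. In cases (a)--(c), $\gamma_N$ has exactly one local maximum $\e_\star(N)$ in the interior of $I$.

(a) If $n=1$, then
\[
\e_c-\e_\star=\frac{t_*}{\sqrt{\Delta N}}+O(N^{-1}),\qquad
M(N)=\gamma_-+(V_*-1)\Delta+O(N^{-1/2}).
\]

(b) If $n=2$ and $\gamma_-'>0$, then
\begin{gather*}
\e_c-\e_\star=\frac1{\sqrt{\Delta N}}
\Big[\ln\frac{\Delta^3N(\ln N)^2}{2\pi(\gamma_-')^2}+o(1)\Big]^{1/2},\\
M(N)=\gamma_--\gamma_-'(\e_c-\e_\star)+O\big((N\ln N)^{-1/2}\big).
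\end{gather*}

(c) If $n\ge3$ and $\gamma_-'>0$, then
\begin{gather*}
\e_c-\e_\star=\Big(\frac{n-2}{\gamma_-'N}\Big)^{1/3}+O(N^{-2/3}),\\
M(N)=\gamma_--\tfrac32\gamma_-'(\e_c-\e_\star)+O(N^{-2/3}).
\end{gather*}

(d) If $n\ge2$ and $\gamma_-'<0$, then $\gamma_N$ has no local maximum in the interior of $I$.
\end{theorem}

\begin{proof}
Let $\delta=\e-\e_c$, so that $t=-\sqrt{\Delta N}\,\delta\,[1+O(\delta)]$. Fix a large $t_0>t_*$, then shorten $I$, then take $N$ large.

\emph{Outside the window.}
Let $|t|\ge t_0$, on a side where $\lambda\ne0$. Equations~\eqref{eq:asym}, \eqref{eq:g1} and \eqref{eq:g2} give
\begin{equation}\label{eq:outer}
\gamma_N'=\gamma_\infty'+\frac{2\lambda}{N\delta^3}\big[1+O(t^{-2}+|\delta|)\big],\qquad
\gamma_N''=\gamma_\infty''-\frac{6\lambda}{N\delta^4}\big[1+O(t^{-2}+|\delta|)\big].
\end{equation}
If $\gamma_\infty'$ vanishes identically on that side, there is no stationary point. Otherwise analyticity gives $\delta\gamma_\infty''/\gamma_\infty'=k+O(\delta)$ for an integer $k\ge0$. At any zero of $\gamma_N'$ we then have
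\[
\gamma_N''=-\frac{2\lambda}{N\delta^4}\big[k+3+O(t^{-2}+|\delta|)\big].
\]
So all stationary points are nondegenerate minima if $\lambda<0$, and nondegenerate maxima if $\lambda>0$. This excludes maxima with $t\le-t_0$ for every $n$, and with $t\ge t_0$ for $n=1$.

\emph{Inside the window.}
As a function of $t$, $N^{-1/2}\gamma_N'$ differs from $-\Delta^{3/2}V'$ by $O(N^{-1/2})$ in $C^1[-t_0,t_0]$. For $n=1$, Lemma~\ref{lem:V}(iii) gives exactly one stationary point. It is a maximum and lies at $t=t_*+O(N^{-1/2})$. With Eq.~\eqref{eq:g0}, this proves (a).

For $n\ge2$, Lemma~\ref{lem:V}(i) gives $\gamma_N'<0$ throughout the window, so only $t\ge t_0$ remains. There $\gamma_N'\le\gamma_\infty'+O(t_0^{-2})$, which proves (d). If instead $\gamma_-'>0$, then $\gamma_N'$ is positive at the left end of $I$ and negative at $t=t_0$. A maximum therefore exists.

\emph{The case $n\ge3$.}
Here $2\lambda=n-2>0$. Every stationary point with $t\ge t_0$ is a nondegenerate maximum, so there is only one. Equation~\eqref{eq:outer} shows that $|\delta|$ is of order $N^{-1/3}$ there, and hence so is $t^{-2}$. The same equation then gives
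\[
\gamma_-'N|\delta|^3=(n-2)[1+O(N^{-1/3})].
\]
Equation~\eqref{eq:g0} gives $M=\gamma_--\gamma_-'|\delta|-\lambda/(N\delta^2)+O(N^{-2/3})$, and (c) follows.

\emph{The case $n=2$.}
Let $\varphi(t)=e^{-t^2/2}/\sqrt{2\pi}$. Then $\Phi_1(t)=\varphi(t)^{-1}\int_{-\infty}^t\varphi$. As $t\to+\infty$, up to factors $1+O(t^{-2})$,
\[
1-V=t\varphi,\qquad V'=t^2\varphi,\qquad V''=-t^3\varphi .
\]
At a stationary point with $t\ge t_0$, Eq.~\eqref{eq:g1} therefore gives
\begin{equation}\label{eq:n2}
\Delta^{3/2}\sqrt N\,t^2\varphi(t)=\gamma_\infty'+O(t^{-2}).
\end{equation}
Inserting this in Eq.~\eqref{eq:g2} yields $\gamma_N''=-\sqrt{\Delta N}\,t\,[\gamma_\infty'+O(t^{-2})]+O(1)<0$. Uniqueness follows as before. The logarithm of Eq.~\eqref{eq:n2} gives first $t^2\sim\ln N$, and then
\[
t^2=\ln\frac{\Delta^3N(\ln N)^2}{2\pi(\gamma_-')^2}+o(1).
\]
Finally $\Delta N\delta^2=t^2+o(1)$ and $1-V=O(N^{-1/2}t^{-1})$. With Eq.~\eqref{eq:g0}, this proves (b).
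\end{proof}

In cases (b) and (c) the peak is negative for large $N$. In case (a), Eq.~\eqref{eq:const} gives $\lim M(N)=\beta_c^2[(V_*-1)/C_+-V_*/C_-]$. Therefore
\begin{equation}\label{eq:threshold}
\lim_{N\to\infty}M(N)<0\quad\Longleftrightarrow\quad
\frac{C_-}{C_+}<\frac{V_*}{V_*-1}\simeq10.5 .
\end{equation}
By Lemma~\ref{lem:V}(iii), this threshold lies strictly between $9$ and $13$.

\subsection{The $\phi^4$ model at arbitrary coupling}\label{sec:phi4}

\begin{theorem}\label{thm:phi4}
For every $n\ge1$ and $J>0$, the $\phi^4$ model satisfies (H1)--(H3) at a unique $\beta_c$. If $n=1$, then $C_-<9C_+$. If $n\ge2$, then $\gamma_-'>0$. Hence, for large $N$, $\gamma_N$ has exactly one local maximum near $\e_c$. This maximum is negative and obeys case (a), (b) or (c) of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
\emph{The hypotheses.}
The kinetic factor gives $|Z|=O((1+|\xi_0|)^{-1/2})$. One integration by parts in $\phi$ gives $|Z|=O((1+|\xi_0|)/|\xi'|)$. Use the first bound if $|\xi'|\le(1+|\xi_0|)^2$ and the second otherwise. This proves (H1) with $a=1/4$.

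The one-site integrals are again of the form $\Phi_\nu$. Put $z=\sqrt{2\beta}\,X$, $\alpha=\sqrt{\beta/8}$ and $\eta=y/\sqrt{2\beta}$. Then $\beta v=z^2/2-\alpha z$, and
\begin{equation}\label{eq:Gphi}
G=\text{const}-\frac{3\nu}2\ln\beta+\ln\Phi_\nu(\alpha)
+\ln\sum_{k\ge0}r_0\cdots r_{k-1}\frac{\eta^k}{k!}-\frac{\eta}{J\alpha},
\qquad r_k=\frac{\kappa_{\nu+k}(\alpha)}{\nu+k}.
\end{equation}
In this proof $A,B,D$ denote the coefficients of the expansion in $\eta$. The functions $\kappa,V$ are evaluated at $\alpha$, and primes on them and on $A,B,F,r_k,e_k$ denote $\alpha$ derivatives. This change of variables preserves (H2), (H3) and Eq.~\eqref{eq:F}.

Let $e_k=r_k'=V_{\nu+k}/(\nu+k)>0$. Equations~\eqref{eq:ric} and \eqref{eq:shift} give
\begin{equation}\label{eq:ek}
e_{k+1}=1-r_{k+1}/r_k .
\end{equation}
So the $r_k$ strictly decrease with $k$, and
\begin{equation}\label{eq:ABD}
A=r_0-\frac1{J\alpha},\qquad B=r_0^2e_1>0,\qquad D=r_0^3\big[e_1+e_1^2-e_2(1-e_1)^2\big].
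\end{equation}
On $\alpha>0$ we have $A'>0$, and $A$ runs from $-\infty$ to $+\infty$. Thus (H2) holds at the unique solution of $J\alpha\kappa=\nu$. Condition (H3) follows from $r_0\cdots r_{k-1}\le r_0^k$.

At the critical point set $x=\alpha V/\kappa=\alpha e_0/r_0$. Then
\begin{equation}\label{eq:x}
\alpha A'=r_0(1+x),\qquad \alpha^2F''=(1+x)^2/e_1 .
\end{equation}

\emph{The case $n=1$.}
Let $b=V/\kappa^2$. By Lemma~\ref{lem:V}(ii), $b$ is smaller than its value at $\alpha=0$, which is $1/(2c_1^2)-1<6/5$. Equation~\eqref{eq:shift} gives $e_1=(2-b)/3$. Since $4\beta^2\partial_\beta^2=\alpha^2\partial_\alpha^2-\alpha\partial_\alpha$,
\begin{equation}\label{eq:C}
C_+=\frac34+\frac{x(x-1)}{4b},\qquad
C_--C_+=\frac{3(1+x)^2}{4(2-b)}<\frac{15}{16}(1+x)^2 .
\end{equation}
The kinetic energy alone gives $C_+\ge1/2$. If $x\le1$, then $C_--C_+<15/4<8C_+$. If $x>1$, then $8C_+\ge6+\frac53x(x-1)$, so
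\[
48\,(9C_+-C_-)>35x^2-170x+243>0,
\]
because the discriminant is negative. In both cases $C_-<9C_+$, and Eq.~\eqref{eq:threshold} shows that the peak is negative.

\emph{The case $n\ge2$.}
Use $8\beta^3\partial_\beta^3=\alpha^3\partial_\alpha^3-3\alpha^2\partial_\alpha^2+3\alpha\partial_\alpha$ in Eq.~\eqref{eq:Gphi}. At the critical point,
\begin{gather*}
8\beta^3\partial_\beta^3\psi_-=-24\nu+Q_0+Q_1,\\
Q_0=\alpha^3V'+3\alpha(\kappa-\alpha V),\qquad Q_1=\alpha^3F'''-3\alpha^2F'' .
\end{gather*}
By Eq.~\eqref{eq:const}, it suffices to prove $Q_0+Q_1<24\nu$.

We first bound $Q_0$. For every real $\alpha$ we have $V<1\le\nu$, so Eq.~\eqref{eq:ric} gives $\kappa>\alpha$. With Lemma~\ref{lem:V}(ii), it also gives
\begin{align*}
\kappa^2(1-V)&=\kappa V'+(\nu-V)V<\nu+1,\\
0<\kappa(\kappa-\alpha V)&=\kappa V'+2(\nu-V)V<2\nu .
\end{align*}
By Eq.~\eqref{eq:ode}, the positive function $W=\kappa^3V'$ therefore satisfies
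\[
W'=3\kappa^2VV'+2\kappa^3V(1-V)-(2\kappa-\alpha)W<\kappa\,(2\nu+8-W).
\]
Since $W(-\infty)=0$, it follows that $W<2\nu+8$. At the critical point $0<\alpha<\kappa$, so $Q_0<W+6\nu<8\nu+8$.

We next bound $Q_1$. Lemma~\ref{lem:V} gives $0<e_k'<2e_k^2/r_k$. Differentiating Eq.~\eqref{eq:ek}, we obtain
\[
0<r_ke_{k+1}'=e_k(1-e_{k+1})-e_{k+1}<\frac{2e_{k+1}^2}{1-e_{k+1}}<2e_ke_{k+1},
\]
where the last inequality follows from the first. Hence $1/e_{k+1}<1/e_k+3$.

Put $R=1/e_1$. The case $k=1$ gives $e_2>1/(R+3)$. Since $0<x<V=\nu e_0<1$, the case $k=0$ gives $R<\bar R:=\nu/x+3$, and $\bar R>4$. Equations~\eqref{eq:ABD} and \eqref{eq:x} now yield
\begin{gather*}
\frac{\alpha A''}{A'}=\frac{\alpha^2e_0'/r_0-2}{1+x}<2(x-1),\qquad
\frac{\alpha B'}{B}=2x+\frac{\alpha e_1'}{e_1}>2x,\\
\frac{\alpha DA'}{B^2}<(1+x)\Big(6-\frac{16}{R+3}\Big).
\end{gather*}
Inserting these bounds in Eq.~\eqref{eq:F} gives
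\[
Q_1<(1+x)^2R\,\Big[6x-3-\frac{16(1+x)}{R+3}\Big].
\]
If the bracket is not positive, then $Q_1<0$. If it is positive, we may replace $R$ by $\bar R$ and $(1+x)^2$ by $4$. As $16\bar R/(\bar R+3)>9$,
\[
Q_1<4\big[(6x-3)\bar R-9(1+x)\big]=4\big[\nu(6-3/x)+9x-18\big]<12\nu-36 .
\]
In either case $Q_0+Q_1<24\nu$.
\end{proof}

\subsection{Explicit trajectories}

\emph{The scalar $\phi^4$ model with $J=1$.}
The critical condition is $\alpha\kappa=1/2$. It gives $\kappa^2=2T_c$, $V=1-2T_c$ and $\e_c=T_c/2$, with $T_c\simeq0.2645$~\cite{DF,CRT}. Equation~\eqref{eq:C} becomes
\[
\gamma_+=-\frac{32}{T_c(1+18T_c)}\simeq-21.00,\qquad
\gamma_-=-\frac{16(6T_c-1)}{T_c(1+60T_c^2)}\simeq-6.83 .
\]
With rounded coefficients, the trajectory simulated in Ref.~\cite{DF} is therefore
\begin{equation}
\e_\star(N)=\e_c-0.734\,N^{-1/2}+O(N^{-1}),\qquad M(N)=-5.35+O(N^{-1/2}).
\end{equation}
At each fixed $\e\in I\setminus\{\e_c\}$ the curvature does converge to $\gamma_\infty$. The peak narrows and moves toward $\e_c$ without losing its excess height.

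\emph{The Berlin--Kac model.}
For unit coupling and $\e>0$, the density of states is~\cite{CK,DC}
\[
\Omega_N\propto\int_{-1}^1\big[(1-m^2)(\e+m^2/2)\big]^{(N-3)/2}dm .
\]
The exponent $S=\frac12\ln[(1-2q)(\e+q)]$ is strictly concave in $q$. At $\e_c=1/2$ and $q=0$ it has $S_q=0$, $S_{q\e}=-2$ and $S_{qq}=-4$. The substitution \eqref{eq:morse} thus leads directly to Eq.~\eqref{eq:J}, up to an $\e$-independent factor, and the rest of the proof applies with $n=1$, $\Delta=1$ and $\gamma_-=-1$. Hence
\[
\e_\star=\tfrac12-t_*N^{-1/2}+O(N^{-1}),\qquad M(N)\to V_*-2\simeq-0.895 .
\]
This corrects the limit $-1$ reported in Ref.~\cite{DC}.

\emph{The Hamiltonian mean-field model}~\cite{AR}.
Here $n=2$, $d=K=1$, $v=0$, and $\rho$ is uniform on the unit circle. Stationary phase gives (H1), and $\mu_k=2^{-k}/k!$ gives (H2) and (H3) at $\beta_c=2$. Equations~\eqref{eq:F} and \eqref{eq:const} give $\Delta=32/5$ and $\gamma_-'=1472/375$. Therefore
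\[
(\e_c-\e_\star)^2=\frac5{32N}\Big[\ln\frac{4500\,N(\ln N)^2}{529\pi}+o(1)\Big].
\]

\section{The curvature peak as a transition criterion and its limitations}

\subsection{A missed transition and a misclassified one}

The two inequalities of Theorem~\ref{thm:phi4} can fail in other models with pair interactions. Take $n=2$, $d=K=1$ and $v=0$. Let $\rho$ be supported on two concentric circles, with $X=2/3$ at weight $6/7$ and $X=3$ at weight $1/7$. Then
\[
\mu_1=1,\qquad \mu_2=\frac56,\qquad \mu_3=\frac{37}{54},\qquad \mu_{k+1}\le\frac{3\mu_k}{k+1}.
\]
So $\mu_k\le1$ for all $k$, and (H2) and (H3) hold at $\beta_c=1$. Stationary phase again gives (H1).

We have $A'=1$, $A''=-2$, $B=1/6$, $B'=0$ and $D=5/27$. Since $\psi_+=\text{const}-\frac12\ln\beta$, Eq.~\eqref{eq:F} gives
\[
C_+=\tfrac12,\qquad C_-=\tfrac{13}2,\qquad \psi_-'''(\beta_c)=-1-36+40=3 .
\]
Thus $\gamma_-'<0$. By Theorem~\ref{thm:main}(d), this continuous transition has no second-order MIPA marker in $I$ at any large $N$.

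Now let the particles interact through one Cartesian coordinate only. This replaces $\rho$ by its projection on a line, so $n=1$. The function $G$ is unchanged, and (H1)--(H3) still hold. Theorem~\ref{thm:main}(a) gives
\[
M(N)\to\tfrac{24}{13}V_*-2>0 .
\]
The entropy has a convex region for every large $N$, and MIPA reports a first-order transition. The two models have the same limiting entropy on $I$, and neither has a latent heat.

\subsection{Two improved estimators}

Theorem~\ref{thm:profile} supplies a marker that exists in all these cases. By Eq.~\eqref{eq:g1}, $N^{-1/2}\gamma_N'=-\Delta^{3/2}V'(t)+O(N^{-1/2})$ uniformly on $I$. The function $V'$ has a positive maximum and vanishes at $\pm\infty$. Every global minimizer of $\gamma_N'$ on $I$ therefore lies within $O(N^{-1/2})$ of $\e_c$. This holds for every $n$ and every value of $\gamma_-'$.

For $n=1$, the leading drift can be removed using a single system size. Equations~\eqref{eq:ode} and \eqref{eq:g2} give $\gamma_N''(\e_\star)=-2V_*(V_*-1)\Delta^2N+O(N^{1/2})$. Eliminating $\Delta$ from Theorem~\ref{thm:main}(a), we obtain
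\begin{equation}
\e_c=\e_\star(N)+t_*\Big[\frac{2V_*(V_*-1)}{N\,|\gamma_N''(\e_\star)|}\Big]^{1/4}+O(N^{-1}).
\end{equation}
This formula contains no model-dependent or fitted constant.

\section{Discussion and conclusions}

For the scalar mean-field $\phi^4$ model, the convergence of the critical trajectory observed in Ref.~\cite{DF} holds at every coupling, with the exact amplitude $t_*/\sqrt\Delta$. The peak height does not converge to the infinite-size curve. It exceeds $\gamma_-$ by the fraction $V_*-1$ of the jump, and the same fraction appears in the Berlin--Kac model.

The origin of the peak depends on the symmetry. For $n=1$ it is a maximum of the universal scaling function. For $n\ge2$ that function is monotone, and a peak forms only where its tail balances the model-dependent slope $\gamma_-'$. This balance produces the $(\ln N/N)^{1/2}$ and $N^{-1/3}$ laws, and it is impossible when $\gamma_-'<0$. A negative curvature maximum is thus a valid marker throughout the $\phi^4$ family, but it is not a necessary feature of a continuous mean-field transition.

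Our statements concern a fixed neighborhood of $\e_c$ and sufficiently large $N$. We have not estimated the size at which they set in, and they do not exclude other extrema far from the transition. Tricritical points, and the borderline case $\gamma_-'=0$ for $n\ge2$, require a separate analysis.

\end{document}
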